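# A short proof of Wennberg's theorem on the nearly periodic Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wennberg showed that small independent displacements of the scatterers in the planar periodic Lorentz gas restore the linear Boltzmann equation in the Boltzmann–Grad limit. We give a short, self-contained proof. The mean density of scatterers averages to one along every line in almost every direction. This gives a sharp lower bound for the law of the trajectory, and conservation of mass turns that bound into convergence. We obtain strong $L^1$ convergence with no smoothness or symmetry assumption on the displacement density.

## 1. The theorem

Let $\phi$ be a probability density on $\mathbb R^2$ vanishing outside the unit disc, and let $\xi_a$, $a\in\mathbb Z^2$, be independent with density $\phi$. Fix $\nu\in(\frac12,1)$ and put
$$h=\epsilon^{1/2},\qquad \sigma=\epsilon^{1-\nu},\qquad \delta=h\sigma,\qquad c_a=ha+\delta\xi_a .$$
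Thus $\epsilon\ll\delta\ll h$. The scatterers are the closed discs of radius $\epsilon$ centred at the points $c_a$. We take $\epsilon$ so small that $\delta+\epsilon<h/4$. Distinct scatterers are then more than $h/2$ apart.

Let $\Omega=\mathbb R^2\times S^1$, with arc length measure on $S^1$. Let $T^t:\Omega\to\Omega$ describe motion at unit speed with specular reflection at the scatterers. As in [W], a particle that starts inside a scatterer leaves it undeflected. Given a probability density $f_0$ on $\Omega$, define $f_\epsilon(t)$ by
$$\int_\Omega f_\epsilon(t,z)g(z)\,dz=\int_\Omega f_0(z)\,\mathbb E\,g(T^tz)\,dz\qquad\text{for all } g\in C_b(\Omega).$$

**Theorem.** *For every $t\ge0$, $f_\epsilon(t)\to f(t)$ in $L^1(\Omega)$ as $\epsilon\to0$. Here $f\in C([0,\infty);L^1(\Omega))$ is the mild solution, with $f(0)=f_0$, of*
$$\partial_tf+v\cdot\nabla_xf=\int_{\{\omega\in S^1:\ v\cdot\omega<0\}}f\big(t,x,v-2(v\cdot\omega)\omega\big)\,|v\cdot\omega|\,d\omega-2f. \tag{1}$$

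This is Theorem 2.1 of Wennberg [W], without its hypothesis that $\phi$ be rotationally symmetric. The constant $\kappa$ that multiplies the collision term there equals $1$ for every $\phi$.

### Previous work

Gallavotti [Ga] derived (1) for Poisson scatterers, and Spohn [S] treated more general random configurations. For periodic scatterers (1) fails [BGW, Go1], and the limit is described in [CG, MS]. For random displacements comparable to the scatterer radius, the limiting free path distribution still has a power-law tail [MV].

The only previous proof of the Theorem that I know is Wennberg's. It follows the method of [CPR, RW] for randomly thinned lattices. In the arXiv version of [W], to which all comparisons here refer, it has four parts:

1. An auxiliary Markov process is introduced, in which a scatterer is resampled at each visit.
2. That process is compared with the Boltzmann process by splitting time into short intervals. A Fourier lemma gives separate estimates for zero, one, and several collisions.
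3. A tightness argument gives convergence in Skorokhod space.
4. An enumeration of lattice loops shows that returns to a previously visited site are rare.

The Fourier lemma there assumes $\phi\in C^\infty$, and the written argument concludes with weak convergence.

### What is new

The proof below needs no auxiliary process, semigroup splitting, tightness or loop count. Only a Fourier estimate remains. This is Lemma 1, a continuous analogue of the estimates in [RW] and [W, Lemma 3.2], and it is proved here in a few lines.

The strategy of bounding from below and then using conservation of mass is Gallavotti's [Ga]; see also [Go2]. The obstacle to using it here is that the rescaled density of centres does not converge pointwise to one: it concentrates on a vanishing fraction of the plane. The new step is to freeze all the velocities and integrate over the flight times first. Then only line integrals of this density occur. A path that passes the same lattice site twice needs no separate treatment, because double counting errs in the direction that a lower bound permits.

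A coupling removes the smoothness assumption, and time reversal gives strong convergence. Section 6, which is not needed for the Theorem, extends it to the whole range $\epsilon\ll\delta\le h/5$.

### The one fact used about billiards

Let $R(x,v)=(x,-v)$, and let $\Omega^{\rm ext}$ be the set of states with $x$ outside all scatterers. We use Liouville's theorem and reversibility [CM, Ch. 2]:

**(L)** *For each configuration, up to null sets, $T^t$ is a measure-preserving bijection of $\Omega^{\rm ext}$ with inverse $RT^tR$.*

Inside the scatterers, $T^t$ is free flight for time $\min(t,2\epsilon)$, followed by the exterior flow. So preimages of null sets are null, and the density $f_\epsilon(t)$ exists.

From now on $t>0$ is fixed.

## 2. The Boltzmann series

For $v\in S^1$ and an impact parameter $b\in(-1,1)$, put
$$\omega(v,b)=-\sqrt{1-b^2}\,v+b\,v^\perp .$$
Then $db=|v\cdot\omega|\,d\omega$, and the reflected velocity $v'=v-2(v\cdot\omega)\omega$ is $v$ rotated by $\pi-2\arcsin b$. Hence the operator $Kg(x,v)=\int_{-1}^1g(x,v')\,db$ has norm $2$ on $L^1(\Omega)$ and commutes with $g\mapsto g\circ R$.

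Fix $z=(x_0,v_0)$ and $n\ge0$. Take impact parameters $b\in(-1,1)^n$ and flight times
$$s\in\Delta_n=\{s\in(0,\infty)^n:s_1+\dots+s_n<t\},\qquad s_{n+1}:=t-s_1-\dots-s_n .$$
Define recursively
$$x_i=x_{i-1}+s_iv_{i-1},\qquad \omega_i=\omega(v_{i-1},b_i),\qquad v_i=v_{i-1}-2(v_{i-1}\cdot\omega_i)\omega_i .$$
This gives a polygonal path $\gamma$ with segments $\gamma_j=[x_{j-1},x_j]$, $1\le j\le n+1$, and final state $Z(s,b)=(x_{n+1},v_n)$. *The vectors $v_i$ and $\omega_i$ do not depend on $s$.*

Iterating Duhamel's formula gives the strongly continuous contraction semigroup on $L^1(\Omega)$ generated by $v\cdot\nabla_x+K-2$:
$$P_tg(z)=e^{-2t}\sum_{n\ge0}\int_{(-1,1)^n}\int_{\Delta_n}g(Z(s,b))\,ds\,db. \tag{2}$$
For $n=0$ there is no integration. The formula also makes sense for bounded $g$, and $P_t1=e^{-2t}\sum_n(2t)^n/n!=1$. Reversing velocities changes the sign of $v\cdot\nabla_x$, so the mild solution of (1) is
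$$f(t)=\big(P_t(f_0\circ R)\big)\circ R. \tag{3}$$

## 3. The density of centres along a line

The centre $c_a$ has density $p_a(y)=\delta^{-2}\phi((y-ha)/\delta)$. Put
$$\rho_\epsilon=\epsilon\sum_{a\in\mathbb Z^2}p_a,\qquad D_\epsilon(v)=\sup_{x\in\mathbb R^2,\ 0\le\ell\le t+1}\Big|\int_0^\ell\rho_\epsilon(x+rv)\,dr-\ell\,\Big| .$$
Call a direction $v$ *good* if $D_\epsilon(v)\to0$ as $\epsilon\to0$.

**Lemma 1.** *If $\phi$ is smooth, almost every direction is good.*

*Proof.* Since $\epsilon=h^2$, the $h\mathbb Z^2$-periodic function $\rho_\epsilon$ has the Fourier series
$$\rho_\epsilon(y)=1+\sum_{k\in\mathbb Z^2\setminus\{0\}}\hat\phi(\sigma k)\,e^{2\pi ik\cdot y/h}. \tag{4}$$
Because $\nu>\frac12$, we can fix $\eta\in(0,1)$ so small that $h^{1-\eta}\sigma^{-1-2\eta}\to0$. Smoothness gives $|\hat\phi(\sigma k)|\le C|\sigma k|^{-1-2\eta}$. Also
$$\Big|\int_0^\ell e^{2\pi i r k\cdot v/h}\,dr\Big|\le\min\Big(\ell,\frac h{|k\cdot v|}\Big)\le\ell^\eta\Big(\frac h{|k\cdot v|}\Big)^{1-\eta}.$$
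Therefore
$$D_\epsilon(v)\le C\,h^{1-\eta}\sigma^{-1-2\eta}\sum_{k\ne0}|k|^{-1-2\eta}\,|k\cdot v|^{\eta-1}.$$
The last sum does not depend on $\epsilon$. Its integral over $v\in S^1$ is $C_\eta\sum_{k\neq0}|k|^{-2-\eta}<\infty$, so it is finite for almost every $v$. ∎

## 4. The lower bound and its limit

To reflect the particle at the corner $x_i$ of $\gamma$, a scatterer must be centred at
$$y_i=x_i-\epsilon\omega_i=x_{i-1}+\Big(s_i+\epsilon\sqrt{1-b_i^2}\Big)v_{i-1}-\epsilon b_iv_{i-1}^\perp. \tag{5}$$
Let $q_a=q_a(s,b)$ be the probability that scatterer $a$ meets $\gamma$, and put $Q_\epsilon=\prod_{a\in\mathbb Z^2}(1-q_a)$. Define
$$\operatorname{sep}(s,b)=\min\{\operatorname{dist}(x_i,\gamma_j):1\le i\le n,\ j\ne i,i+1\},$$
with $\min\emptyset=\infty$.

**Lemma 2.** *For every $z\in\Omega$ and every Borel function $g\ge0$,*
$$\mathbb E\,g(T^tz)\ge\sum_{n\ge0}\int_{(-1,1)^n}F_{\epsilon,n}(b)\,db,$$
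*where*
$$F_{\epsilon,n}(b)=\int_{\Delta_n}\mathbf 1_{\{\operatorname{sep}>h\}}\;g(Z)\,Q_\epsilon\prod_{i=1}^n\rho_\epsilon(y_i)\,ds .$$

*Proof.* Let $A_n=\{(s,b):\operatorname{sep}(s,b)>h\}$ and take $(s,b)\in A_n$. The disc of radius $\epsilon$ about $y_i$ lies within distance $2\epsilon<h$ of $x_i$, so it misses $\gamma_j$ for $j\ne i,i+1$. It meets $\gamma_i$ and $\gamma_{i+1}$ only at $x_i$, because $v_{i-1}\cdot\omega_i<0<v_i\cdot\omega_i$. For $i<l\le n$ we have $x_l\in\gamma_{l+1}$, and hence
$$|y_i-y_l|>h-2\epsilon>2\max(\delta,\epsilon). \tag{6}$$
So these $n$ discs are disjoint, and $\gamma$ is the billiard trajectory from $z$ among them. In particular, the map $(s,b)\mapsto(y_1,\dots,y_n)$ is injective on $A_n$. By (5), its Jacobian matrix is block triangular with determinant $\pm\epsilon^n$.

For distinct sites $a_1,\dots,a_n$, consider the event that $(c_{a_1},\dots,c_{a_n})=(y_1,\dots,y_n)$ for some $(s,b)\in A_n$, and no other scatterer meets the corresponding $\gamma$. On this event the particle follows $\gamma$ and hits exactly $a_1,\dots,a_n$, in that order. The events are therefore disjoint as $n$ and the tuple vary. By independence and change of variables, each contributes
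$$\int_{A_n}g(Z)\prod_{i=1}^n\epsilon\,p_{a_i}(y_i)\prod_{a\notin\{a_1,\dots,a_n\}}(1-q_a)\;ds\,db$$
to $\mathbb E\,g(T^tz)$. The last product is at least $Q_\epsilon$. By (6), $\prod_ip_{a_i}(y_i)=0$ on $A_n$ whenever a site is repeated. So the sum of $\prod_i\epsilon p_{a_i}(y_i)$ over tuples of distinct sites equals the sum over all tuples, which is $\prod_i\rho_\epsilon(y_i)$. ∎

**Proposition 3.** *Let $\phi$ be smooth and $g\in C_b(\Omega)$. If $z=(x_0,v_0)$ with $v_0$ good, then $\mathbb E\,g(T^tz)\to P_tg(z)$.*

*Proof.* Suppose first that $g\ge0$. Fix $n$, and fix $b$ such that every $b_i\neq0$ and every $v_i$ is good. Almost every $b$ qualifies, by Lemma 1 and because $v_i$ is $v_{i-1}$ rotated by $\pi-2\arcsin b_i$. We make three observations.

*(a) The open set $U=\{s\in\Delta_n:\operatorname{sep}(s,b)>0\}$ has full measure in $\Delta_n$.*

Consecutive velocities are not parallel, since no $b_i$ vanishes. If $x_i\in\gamma_j$ with $j>i+1$, then $(x_{j-1}-x_i)\cdot v_{j-1}^\perp=0$. This is a linear equation in $s$ in which $s_{j-1}$ has a nonzero coefficient. If $x_i\in\gamma_j$ with $j<i$, then $(x_i-x_j)\cdot v_{j-1}^\perp=0$, in which $s_{j+1}$ has a nonzero coefficient. So $\Delta_n\setminus U$ lies in finitely many hyperplanes.

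*(b) $Q_\epsilon\ge e^{-2t}-o(1)$, uniformly in $s$.*

The $\epsilon$-neighbourhood of $\gamma$ is covered by $n+1$ rectangles. The $j$-th has length $s_j+2\epsilon$ in the direction $v_{j-1}$ and width $2\epsilon$. Integrating $\sum_ap_a=\rho_\epsilon/\epsilon$ over each rectangle, lengthwise first, gives
$$\sum_aq_a\le2\sum_{j=1}^{n+1}\big(s_j+2\epsilon+D_\epsilon(v_{j-1})\big)=2t+o(1).$$
Each rectangle meets the support of $p_a$ in area at most $4\epsilon\delta$. Hence $\max_aq_a\le4(n+1)\|\phi\|_\infty\,\epsilon/\delta\to0$. Now use $\log(1-q)\ge-q/(1-q)$.

*(c) For each closed box $J=I_1\times\dots\times I_n\subset\Delta_n$,*
$$\int_J\prod_{i=1}^n\rho_\epsilon(y_i)\,ds\ \ge\ \prod_{i=1}^n\big(|I_i|-D_\epsilon(v_{i-1})\big)_+=|J|-o(1).$$

Indeed, as $s_n$ varies, $y_1,\dots,y_{n-1}$ stay fixed, while $y_n$ moves at unit speed in the direction $v_{n-1}$. So $\int_{I_n}\rho_\epsilon(y_n)\,ds_n\ge(|I_n|-D_\epsilon(v_{n-1}))_+$, whatever the other flight times are. Repeat with $s_{n-1},\dots,s_1$.

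Now take finitely many non-overlapping closed boxes $J\subset U$. By compactness, $\operatorname{sep}>h$ on all of them once $\epsilon$ is small. So (b) and (c) give
$$\liminf_{\epsilon\to0}F_{\epsilon,n}(b)\ge e^{-2t}\sum_J|J|\min_{s\in J}g(Z(s,b)).$$
Since $g(Z)$ is continuous in $s$, the supremum of these lower Riemann sums is $\int_Ug(Z)\,ds$. By (a) this equals $\int_{\Delta_n}g(Z)\,ds$. For $n=0$, only (b) is needed. Lemma 2, Fatou's lemma in $(n,b)$, and (2) now yield
$$\liminf_{\epsilon\to0}\mathbb E\,g(T^tz)\ge P_tg(z).$$

For general $g\in C_b(\Omega)$, apply this inequality to $\|g\|_\infty+g$ and to $\|g\|_\infty-g$, and use $P_t1=1$. ∎

## 5. Proof of the Theorem

We first show that, for every $\phi$ and every $g\in C_c(\Omega)$,
$$\|u_\epsilon-P_tg\|_{L^1}\to0,\qquad\text{where } u_\epsilon(z)=\mathbb E\,g(T^tz). \tag{7}$$
Since the speed is one, there is a fixed disc $B\subset\mathbb R^2$ such that $g$, $g\circ T^t$ and $P_tg$ vanish outside $B\times S^1$. Only $O(1/\epsilon)$ sites have scatterers that can come within distance $t$ of $B$. These scatterers have total area $O(\epsilon)$.

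**Smooth $\phi$.** Here (7) follows from Lemma 1, Proposition 3 and bounded convergence.

**General $\phi$.** In any configuration, the set of $z\in\Omega^{\rm ext}$ whose trajectory meets a given scatterer by time $t$ has measure at most $4\pi\epsilon t$. To see this, cut $[0,t]$ into equal intervals of length $\tau<h/2$. A particle that meets the scatterer during one such interval meets no other during it. At the start of the interval it is therefore within a free flight of length $\tau$ of that scatterer. Such states have measure $2\pi\cdot2\epsilon\tau$. Apply (L) and sum over the intervals.

Given $\alpha>0$, choose a smooth probability density $\tilde\phi$ supported in the unit disc with $\|\phi-\tilde\phi\|_{L^1}\le\alpha$. Couple the two models so that the pairs $(\xi_a,\tilde\xi_a)$ are independent and $\mathbb P(\xi_a\ne\tilde\xi_a)\le\alpha$. Two trajectories with the same initial state, outside both sets of scatterers, agree until one of them meets a scatterer with $\xi_a\ne\tilde\xi_a$. Hence
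$$\mathbb E\,\big|\{z\in B\times S^1:\text{the trajectories differ on }[0,t]\}\big|\le C\epsilon+\frac C\epsilon\cdot\alpha\cdot8\pi\epsilon t, \tag{8}$$
where $C$ depends only on $B$ and $t$. Thus $\|u_\epsilon-\tilde u_\epsilon\|_{L^1}\le C'(\epsilon+\alpha)$, with $C'$ depending only on $g$ and $t$. The limit $P_tg$ of $\tilde u_\epsilon$ does not depend on $\tilde\phi$. Letting $\epsilon\to0$ and then $\alpha\to0$ proves (7).

**Time reversal.** The maps $f_0\mapsto f_\epsilon(t)$ and $f_0\mapsto f(t)$ are $L^1$ contractions, so we may assume that the density $f_0$ lies in $C_c(\Omega)$. Put $g=f_0\circ R$. By (L), the image of the measure $\mathbf 1_{\Omega^{\rm ext}}f_0\,dz$ under $T^t$ has density $\mathbf 1_{\Omega^{\rm ext}}(z)\,g(T^tRz)$. Since $(B\times S^1)\setminus\Omega^{\rm ext}$ has measure $O(\epsilon)$, taking expectations gives
$$\|f_\epsilon(t)-u_\epsilon\circ R\|_{L^1}=O(\epsilon).$$
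By (7) and (3), $u_\epsilon\circ R\to(P_tg)\circ R=f(t)$ in $L^1(\Omega)$. This proves the Theorem. ∎

## 6. Two complements

**Convergence of paths.** Wennberg also obtains weak convergence of the law of the trajectory in Skorokhod space. This follows from the same proof. In Lemma 2 and Proposition 3, one may replace $g(T^tz)$ by any bounded continuous functional of the trajectory on $[0,t]$, because for fixed $b$ the path depends continuously on $s\in\Delta_n$ in the Skorokhod topology. The bound (8) already concerns whole trajectories, and holds for any disc $B$.

**The power law is not needed.**

**Proposition 4.** *The Theorem holds for any $\sigma=\sigma(\epsilon)\le\frac15$ such that $\delta/\epsilon=\sigma/h\to\infty$.*

*Proof.* Outside Lemma 1 we used only that $\epsilon/\delta\to0$ and $\delta+\epsilon<h/4$. Let $\phi$ be smooth. It suffices to show that every sequence $\epsilon\to0$ has a subsequence along which almost every direction is good. Then (7) holds along that subsequence, hence as $\epsilon\to0$, and the rest of Section 5 applies unchanged.

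For $\psi\in C_c^\infty(\mathbb R)$, (4) gives
$$\sup_x\Big|\int\psi(r)\rho_\epsilon(x+rv)\,dr-\int\psi\,\Big|\le\sum_{k\ne0}|\hat\phi(\sigma k)|\,|\hat\psi(-k\cdot v/h)| .$$
Since $|\hat\psi(u)|\le C/(1+u^2)$, the integral of the right side over $v\in S^1$ is at most
$$C\sum_{k\ne0}|\hat\phi(\sigma k)|\frac h{|k|}\le C'\frac h\sigma\to0 .$$

For each rational $\ell>0$ and each integer $m\ge1$, choose $\psi_\pm\in C_c^\infty(\mathbb R)$ with $\psi_-\le\mathbf 1_{[0,\ell]}\le\psi_+$ and $\int(\psi_+-\psi_-)<1/m$. By a diagonal argument, there is a subsequence along which, for almost every $v$, the supremum above tends to zero for all these functions. Since $\rho_\epsilon\ge0$, it follows that $\int_0^\ell\rho_\epsilon(x+rv)\,dr\to\ell$ uniformly in $x$, for each rational $\ell$. Monotonicity in $\ell$ makes the convergence uniform for $\ell\in[0,t+1]$. Thus $D_\epsilon(v)\to0$ along the subsequence. ∎

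## References

[BGW] J. Bourgain, F. Golse, B. Wennberg, On the distribution of free path lengths for the periodic Lorentz gas, *Comm. Math. Phys.* 190 (1998), 491–508.

[CG] E. Caglioti, F. Golse, On the Boltzmann–Grad limit for the two dimensional periodic Lorentz gas, *J. Stat. Phys.* 141 (2010), 264–317.

[CM] N. Chernov, R. Markarian, *Chaotic Billiards*, Math. Surveys Monogr. 127, Amer. Math. Soc., 2006.

[CPR] E. Caglioti, M. Pulvirenti, V. Ricci, Derivation of a linear Boltzmann equation for a lattice gas, *Markov Process. Related Fields* 6 (2000), 265–285.

[Ga] G. Gallavotti, Rigorous theory of the Boltzmann equation in the Lorentz gas, Nota interna 358, Istituto di Fisica, Università di Roma, 1972; also in *Statistical Mechanics: A Short Treatise*, Springer, 1999, pp. 48–55.

[Go1] F. Golse, On the periodic Lorentz gas and the Lorentz kinetic equation, *Ann. Fac. Sci. Toulouse Math.* (6) 17 (2008), 735–749.

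[Go2] F. Golse, The Boltzmann–Grad limit for the Lorentz gas with a Poisson distribution of obstacles, arXiv:2111.15270.

[MS] J. Marklof, A. Strömbergsson, The Boltzmann–Grad limit of the periodic Lorentz gas, *Ann. of Math.* (2) 174 (2011), 225–298.

[MV] J. Marklof, I. Vinogradov, Spherical averages in the space of marked lattices, arXiv:1603.02779.

[RW] V. Ricci, B. Wennberg, On the derivation of a linear Boltzmann equation from a periodic lattice gas, *Stochastic Process. Appl.* 111 (2004), 281–315.

[S] H. Spohn, The Lorentz process converges to a random flight process, *Comm. Math. Phys.* 60 (1978), 277–290.

[W] B. Wennberg, The Lorentz gas with a nearly periodic distribution of scatterers, *J. Stat. Phys.* 190 (2023), article 123; arXiv:2210.00234.
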